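\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\title{Association and infinite divisibility of squared Gaussian vectors:\\
a short disproof and a corrected characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem published in 2014 states that a squared centered Gaussian vector is
associated if and only if it is infinitely divisible. That statement is known
to be false, so it has no proof, simple or otherwise. We give a short
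disproof. We then prove a corrected version for every covariance matrix:
infinite divisibility is equivalent to association under all the exponential
tilts by the sum of the squares. The proof is elementary and rests on a single
pair of test functions. It also shows that the condition conjectured by Evans
in 1991 is necessary for association, and not sufficient.
\end{abstract}

\section{Introduction}

Following \cite{EPW}, call a random vector $X$ of $\R^n_+$ \emph{associated},
or ``positively correlated,'' when
\begin{equation}\label{assoc}
\Cov\bigl(F(X),H(X)\bigr)\ge 0
\end{equation}
for all bounded Borel functions $F,H$ that are increasing (in the wide sense)
in each variable. By truncation, (\ref{assoc}) then holds for increasing
$F,H$ such that $F(X)$ and $H(X)$ are square integrable.

Throughout, $\eta=(\eta_i)_{1\le i\le n}$ is a centered Gaussian vector with
covariance $G$, and $\eta^2=(\eta_i^2)_{1\le i\le n}$. Pitt \cite{Pitt} proved
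in 1982 that $\eta$ satisfies (\ref{assoc}) exactly when $G$ has no negative
entry. In 1991, Evans \cite{Ev91} conjectured that association of $\eta^2$ is
equivalent to the following property of $G$, which we call \emph{Evans'
condition}: there are signs $\sigma_i\in\{-1,1\}$ such that
$\sigma_i\sigma_jG_{ij}\ge0$ for all $i,j$. In 2014, Eisenbaum
\cite[Theorem~1.1]{E14} stated a different answer:
\begin{equation}\label{claim}
\eta^2\text{ is associated}\quad\Longleftrightarrow\quad
\eta^2\text{ is infinitely divisible.}
\end{equation}

\emph{The implication from left to right in (\ref{claim}) is false.} It was
withdrawn in the erratum \cite{E22}, and Finner and Roters \cite{FR} have
published counterexamples. We therefore cannot offer a simpler proof of
(\ref{claim}). We offer instead a short proof that it fails, and a short proof
of a statement that can replace it.

\begin{Theorem}\label{false}
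Let $n=3$, let $G$ be invertible and set $M=G^{-1}$. If $M_{13}M_{23}\neq0$ and
\[
0<\theta:=\frac{M_{12}M_{33}}{M_{13}M_{23}}\le\frac12,
\]
then $\eta^2$ is associated and is not infinitely divisible.
\end{Theorem}

For instance, if $N_1,N_2,N_3$ are independent standard Gaussian variables, the
vector
\[
\eta_1=N_1,\qquad \eta_2=\tfrac12\eta_1+N_2,\qquad \eta_3=\eta_1+\eta_2+N_3
\]
has $M_{33}=1$, $M_{13}=M_{23}=-1$ and $M_{12}=\theta=1/2$.

To correct (\ref{claim}), define for $\alpha\ge0$ the probability
\[
d\p_\alpha=\frac{\exp(-\frac\alpha2\sum_i\eta_i^2)}
{\e[\exp(-\frac\alpha2\sum_i\eta_i^2)]}\,d\p .
\]
Under $\p_\alpha$, the vector $\eta$ is centered Gaussian with covariance
$G_\alpha=(I+\alpha G)^{-1}G$. Indeed, in an orthonormal eigenbasis of $G$ the
coordinates stay independent, and each variance $\lambda\ge0$ becomes
$\lambda/(1+\alpha\lambda)$.

\begin{Theorem}\label{true}
For any $n$ and any covariance matrix $G$, singular or not, the statements
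below are equivalent.
\begin{itemize}
\item[(1)] $\eta^2$ is infinitely divisible.
\item[(2)] $\eta^2$ is associated under $\p_\alpha$ for every $\alpha\ge0$.
\item[(3)] $\eta^2$ is associated under $\p_\alpha$ for an unbounded set of
$\alpha\ge0$.
\item[(4)] $G_\alpha$ satisfies Evans' condition for an unbounded set of
$\alpha\ge0$.
\end{itemize}
\end{Theorem}

The case $\alpha=0$ of $(1)\Rightarrow(2)$ is the true half of (\ref{claim}).
The main step in the other direction is a consequence of association under
$\p$ alone.

\begin{Proposition}\label{key}
If $\eta^2$ is associated, then for all $i,j,k$ with $G_{ik}G_{jk}\ne0$,
\begin{equation}\label{ratio}
\frac{G_{ij}G_{kk}}{G_{ik}G_{jk}}>\frac1{12}.
\end{equation}
In particular, $G$ satisfies Evans' condition.
\end{Proposition}

A covariance with nonnegative entries and $G_{12}=0<G_{13}G_{23}$ satisfies
Evans' condition but not (\ref{ratio}). So Evans' condition is necessary and
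not sufficient. This conclusion appears in \cite{E14}, but there it is derived
from (\ref{claim}).

Much of what follows has earlier sources. The existence of counterexamples, and
the idea of finding them among vectors that are conditionally increasing in
sequence, belong to Finner and Roters \cite{FR}. We have not been able to
consult the full texts of \cite{FR} and \cite{E22}. We claim no priority for the
family in Theorem~\ref{false}, and no comparison of length with the proof in
\cite{FR}. The equivalence of (1) and (4), with the expansion we use for it, is
essentially due to Griffiths \cite{G}; see also Bapat \cite{B} and Vere-Jones
\cite{V}. That infinitely divisible nonnegative vectors are associated is due
to Burton and Waymire \cite{BW}, Resnick \cite{R} and Evans \cite{Ev90}. The
plan of passing from triple products of entries of $G_\alpha$ to signs, and from
signs to infinite divisibility, is Eisenbaum's \cite{E14}.

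What we add, and have not seen elsewhere, is Proposition~\ref{key} and the
resulting implication $(3)\Rightarrow(1)$. One evaluation of (\ref{assoc})
takes the place of the stochastic comparisons and the derivatives in the
covariance used in \cite{E14}. The known steps are short enough to be reproved,
so none of the results just cited is assumed.

Section~\ref{S2} contains the disproof. Section~\ref{S3} contains the corrected
characterization, and ends by locating the errors in \cite{E14}.

\section{Proof of Theorem \ref{false}}\label{S2}

Here and in the next section, $N$ is a standard Gaussian variable with density
$\varphi$. For a given $t>0$ we write
\[
h(x)=\p(|N+x|>t).
\]
The function $h$ is even, and
\begin{equation}\label{hprime}
h'(x)=\varphi(t-x)-\varphi(t+x)=2\varphi(t)\,e^{-x^2/2}\sinh(tx).
\end{equation}
In particular, $h$ increases on $\R_+$.

\begin{proof}[Proof of Theorem \ref{false}]
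Multiplying the $\eta_i$ by nonzero constants affects neither $\theta$ nor the
conclusion. We may thus take $M_{33}=1$, $M_{13}=M_{23}=-1$ and
$M_{12}=\theta$. With $\kappa=1-\theta\ge1/2$, we have
\[
x^{T}Mx=(x_3-x_1-x_2)^2+ax_1^2+bx_2^2-2\kappa x_1x_2
\]
for some $a,b>0$. Hence $\eta_3=\eta_1+\eta_2+N$ with $N$ independent of
$(\eta_1,\eta_2)$, and $(\eta_1,\eta_2)$ has a density proportional to
$\exp(-\frac a2x_1^2-\frac b2x_2^2+\kappa x_1x_2)$. Put $\xi_i=|\eta_i|$.

Given $\xi_1=u$, the variable $\sqrt b\,\xi_2$ has the law of
$|N+\kappa u/\sqrt b|$. By (\ref{hprime}), this law increases stochastically
with $u$.

Given $(\xi_1,\xi_2)=(u,v)$, the signs of $\eta_1$ and $\eta_2$ agree with
probability $p=1/(1+e^{-2\kappa uv})$. With $q=1-p$, the conditional
probability of $\{\xi_3>t\}$ is therefore
\[
K(u,v)=p\,h(v+u)+q\,h(v-u).
\]
We claim that $K$ is increasing on $\R_+^2$. Since $K$ is symmetric, it is
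enough to examine
\[
\partial_uK=p\,h'(v+u)-q\,h'(v-u)+2\kappa pq\,v\,\bigl[h(v+u)-h(v-u)\bigr].
\]
If $u\ge v$, the three terms are nonnegative. If $u<v$, then (\ref{hprime})
gives, for $0\le s\le 2u$,
\[
h'(v-u+s)\ \ge\ e^{-(v-u)s-s^2/2}\,h'(v-u)\ \ge\ e^{-vs}\,h'(v-u).
\]
Set $w=e^{-2uv}$. Taking $s=2u$ gives $h'(v+u)\ge w\,h'(v-u)$. Integrating over
$s$ gives $v[h(v+u)-h(v-u)]\ge(1-w)\,h'(v-u)$. As $2\kappa\ge1$,
\[
\partial_uK\ \ge\ \bigl[pw-q+pq(1-w)\bigr]h'(v-u)=(p^2w-q^2)\,h'(v-u)\ \ge\ 0,
\]
because $(q/p)^2=e^{-4\kappa uv}\le w$. This proves the claim.

So $\xi$ is conditionally increasing in sequence, and association follows by
the classical argument (see \cite{BP}). For $F$ bounded and increasing, the
two monotonicity properties above show that
\[
F_2(u,v)=\e[F(\xi)\mid\xi_1=u,\xi_2=v]\quad\text{and}\quad
F_1(u)=\e[F_2(\xi_1,\xi_2)\mid\xi_1=u]
\]
are increasing. Define $H_2$ and $H_1$ from $H$ in the same way. Two increasing
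functions of one real random variable have a nonnegative covariance. Applying
this to $\xi_3$ given $(\xi_1,\xi_2)$, then to $\xi_2$ given $\xi_1$, then to
$\xi_1$, we get
\[
\e[FH(\xi)]\ge\e[F_2H_2(\xi_1,\xi_2)]\ge\e[F_1H_1(\xi_1)]
\ge\e[F(\xi)]\,\e[H(\xi)].
\]
Thus $\xi$ is associated, and so is $\eta^2$.

Finally, $G_\alpha=(M+\alpha I)^{-1}=\alpha^{-1}I-\alpha^{-2}M+O(\alpha^{-3})$
as $\alpha\to\infty$. Hence
\[
(G_\alpha)_{12}(G_\alpha)_{23}(G_\alpha)_{31}\sim-\theta\,\alpha^{-6}<0 .
\]
Evans' condition would make this product nonnegative. So (4) of
Theorem~\ref{true} fails, and $\eta^2$ is not infinitely divisible. (The proof
of Theorem~\ref{true} does not use Theorem~\ref{false}. This last step is also
immediate from Bapat's criterion \cite{B}.)
\end{proof}

\begin{Remark}
Appending independent coordinates gives counterexamples for every $n\ge3$. For
$n\le2$, every covariance satisfies Evans' condition, so both sides of
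(\ref{claim}) hold by Theorem~\ref{true}. The versions of (\ref{claim}) for
processes and for permanental vectors (Corollary~1.3 and Theorem~3.1 of
\cite{E14}) contain the case of Theorem~\ref{false}, and fail with it.
\end{Remark}

\section{Proof of Proposition \ref{key} and Theorem \ref{true}}\label{S3}

\begin{proof}[Proof of Proposition \ref{key}]
Denote by $\gamma$ the left side of (\ref{ratio}), and set
\[
N=\frac{\eta_k}{\sqrt{G_{kk}}},\qquad
U=\frac{\sqrt{G_{kk}}}{G_{ik}}\,\eta_i,\qquad
V=\frac{\sqrt{G_{kk}}}{G_{jk}}\,\eta_j .
\]
Then $N$ is standard, $\e[UN]=\e[VN]=1$ and $\e[UV]=\gamma$. For $m,t>0$, the
variables
\[
\cosh(mU)\qquad\text{and}\qquad\cosh(mV)\,\mathbf 1_{\{|N|>t\}}
\]
are square integrable increasing functions of $\eta^2$. If $(W,N)$ is a
centered Gaussian pair, weighting by $e^{\pm W}$ shifts the mean of $N$ by
$\pm\e[WN]$, so that
\[
\e\bigl[\cosh(W)\,\mathbf 1_{\{|N|>t\}}\bigr]=e^{\e[W^2]/2}\,h(\e[WN]).
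\]
We use this with $W=mV$ and $W=m(U\pm V)$, together with
$2\cosh x\cosh y=\cosh(x+y)+\cosh(x-y)$. After division by
$e^{m^2(\e[U^2]+\e[V^2])/2}$, inequality (\ref{assoc}) for our two variables
reads
\begin{equation}\label{test}
2h(m)\le e^{\gamma m^2}h(2m)+e^{-\gamma m^2}h(0).
\end{equation}

Suppose that $0\le\gamma\le1/12$. Take $t=1$ and $m=2$, so that
$h(2)\ge\p(N>-1)>0.84$ and $h(0)<0.32$. Since $y=e^{4\gamma}$ lies in $[1,1.4]$,
(\ref{test}) yields
\[
1.68<y+0.32/y\le1.4+0.32/1.4<1.63,
\]
which is absurd.

Suppose that $\gamma=-c<0$. Take $t=(1+c)m$ and let $m\to\infty$. On the left
of (\ref{test}),
\[
h(m)\ge\p(N>cm)=e^{-(c^2/2+o(1))m^2}.
\]
On the right, we use $h(x)\le2\p(N>t-x)\le e^{-(t-x)^2/2}$ for $0\le x\le t$.
The second term is at most $e^{-(1+c^2)m^2/2}$. The first term obeys the same
bound if $c\ge1$, and is at most $e^{-cm^2}$ if $c<1$. In both cases the right
side is $O(e^{-\rho m^2})$ for some $\rho>c^2/2$, and (\ref{test}) fails for
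large $m$. This proves (\ref{ratio}).

By (\ref{ratio}), ``$G_{ij}\ne0$'' is an equivalence relation on
$\{i:G_{ii}>0\}$. Choose one index $k$ in each class, and let $\sigma_i$ be the
sign of $G_{ik}$ for $i$ in that class. Set $\sigma_i=1$ if $G_{ii}=0$. Then
(\ref{ratio}) gives $\sigma_i\sigma_jG_{ij}>0$ when $i$ and $j$ are in the same
class, and $G_{ij}=0$ in all other cases.
\end{proof}

The next lemma is the known result of \cite{BW,R,Ev90}, in the case we need.
Our proof is a discrete form of the usual interpolation of covariances along a
L\'evy process (see \cite{HPS}). We write $|x|=\sum_i|x_i|$.

\begin{Lemma}\label{ID}
An infinitely divisible vector $X$ of $\R^n_+$ with $\mu=\e|X|<\infty$ is
associated.
\end{Lemma}

\begin{proof}
Let $\mathcal L$ be the set of bounded increasing functions on $\R_+^n$ that
are $1$-Lipschitz for $|\cdot|$. Fix an integer $r\ge1$. Then $X$ has the law of
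$S_r$, where $S_0=0$, $S_k=Y_1+\dots+Y_k$, and the $Y_k$ are i.i.d. Necessarily
$Y_1\in\R^n_+$ and $\e|Y_1|=\mu/r$.

Let $F,H\in\mathcal L$ and $x\in\R_+^n$. The increments $A=F(x+Y_1)-F(x)$ and
$B=H(x+Y_1)-H(x)$ lie in $[0,|Y_1|]$, so
\[
\Cov\bigl(F(x+Y_1),H(x+Y_1)\bigr)=\e[AB]-\e[A]\,\e[B]\ge-(\mu/r)^2 .
\]
The functions $\bar F(x)=\e[F(x+Y_1)]$ and $\bar H(x)=\e[H(x+Y_1)]$ are again in
$\mathcal L$, and conditioning on $S_{k-1}$ gives
\[
\Cov\bigl(F(S_k),H(S_k)\bigr)\ge
\Cov\bigl(\bar F(S_{k-1}),\bar H(S_{k-1})\bigr)-(\mu/r)^2 .
\]
After $r$ steps, $\Cov(F(X),H(X))\ge-\mu^2/r$. Letting $r\to\infty$ proves
(\ref{assoc}) on $\mathcal L$.

The rest is routine approximation. The indicator of a closed increasing set $C$
is the limit, as $\ell\to\infty$, of $(1-\ell\operatorname{dist}(\cdot,C))_+$,
which belongs to $\ell\mathcal L$. An increasing Borel set is approximated from
inside, in measure, by the closed increasing sets $D+\R^n_+$, where $D$ is a
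compact subset of it. A bounded increasing function is, up to a constant, the
integral of the indicators of its upper level sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{true}]
$(1)\Rightarrow(2)$. Write $\eta^2$ in law as $Y_1+\dots+Y_r$ with i.i.d.\ terms.
The weight $e^{-\alpha|Y_1+\dots+Y_r|/2}$ equals $\prod_ke^{-\alpha|Y_k|/2}$, so
the terms remain i.i.d.\ after tilting. Hence $\eta^2$ is infinitely divisible
under $\p_\alpha$, and Lemma~\ref{ID} applies.

$(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(4)$ is
Proposition~\ref{key} applied under $\p_\alpha$.

$(4)\Rightarrow(1)$. Take $\alpha>0$ such that $G_\alpha$ satisfies Evans'
condition, and put $Q=\alpha G_\alpha=I-(I+\alpha G)^{-1}$. This matrix is
symmetric with spectrum in $[0,1)$. Every cyclic product
$Q_{i_1i_2}Q_{i_2i_3}\cdots Q_{i_ki_1}$ is nonnegative, since the signs
$\sigma_i$ cancel around a cycle. With $(e_i)$ the canonical basis of $\R^n$,
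\[
\nu_\alpha=\sum_{k\ge1}\frac1{2k}\sum_{i_1,\dots,i_k}
Q_{i_1i_2}\cdots Q_{i_ki_1}\,\delta_{(e_{i_1}+\dots+e_{i_k})/\alpha}
\]
is therefore a positive measure on $\R_+^n$, with finite mass
$\sum_k\tr(Q^k)/(2k)$.

For $s\in\R^n_+$, set $Z=\operatorname{Diag}(e^{-s_i/\alpha})$ and
$T=\alpha(I-Z)$. Then $\|ZQ\|<1$ and $I+TG=(I-ZQ)(I-Q)^{-1}$. Expanding the
logarithms of the determinants, we obtain
\begin{align*}
\e\Bigl[e^{-\frac12\sum_iT_{ii}\eta_i^2}\Bigr]=\det(I+TG)^{-1/2}
&=\exp\sum_{k\ge1}\frac{\tr((ZQ)^k)-\tr(Q^k)}{2k}\\
&=\exp\int\bigl(e^{-\langle s,y\rangle}-1\bigr)\,\nu_\alpha(dy).
\end{align*}
As a function of $s$, this is the Laplace transform of a compound Poisson law.
Let $\alpha\to\infty$ along the set given by (4). Then $T_{ii}\to s_i$, so these
laws converge weakly to the law of $\eta^2/2$. A weak limit of infinitely
divisible laws is infinitely divisible, and (1) follows.
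\end{proof}

\begin{Remark}
Theorem~\ref{true} uses only the positivity of the ratio in (\ref{ratio}). The
constant $1/12$ is not optimized, but it cannot be raised above $1/2$. Indeed,
for the vectors of Section~\ref{S2},
\[
\frac{G_{12}G_{33}}{G_{13}G_{23}}
=\frac{\kappa\,(ab-\kappa^2+a+b+2\kappa)}{(a+\kappa)(b+\kappa)},
\]
which tends to $1/2$ when $\kappa=1/2$ and $a=b\to\infty$. We do not obtain an
exact description of the covariances for which $\eta^2$ is associated under
$\p$ alone.
\end{Remark}

\begin{Remark}
The argument of \cite{E14} breaks at three points; the equation numbers in this
remark are those of that paper. First, association gives (2.2) for
\emph{nonnegative} decreasing $F$, but (2.2) is then applied to nonpositive $F$.
For $F=-1$ it would reverse (2.1). Second, (2.6) and (2.7) are applied to
$|x_ix_j|$ without the singular parts of its second derivatives. According to
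\cite[Section~5]{JST}, these are the two errors acknowledged in \cite{E22}.
Third, as Jain, Seth and Tomar \cite{JST} show with a four-cycle, the
nonnegativity of the triple products in (2.14) does not imply Evans' condition
when some entries vanish. The strict positivity in Proposition~\ref{key} is
what removes this last difficulty.
\end{Remark}

\end{document}
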